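\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\KK{{\mathbb K}}\def\OO{{\mathbb O}}\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}
\def\Xsf{{\mathsf X}}\def\Ysf{{\mathsf Y}}\def\Psf{{\mathsf P}}
\def\Acal{{\mathcal A}}\def\Bcal{{\mathcal B}}\def\Ccal{{\mathcal C}}
\def\Kcal{{\mathcal K}}\def\Mcal{{\mathcal M}}\def\Ocal{{\mathcal O}}
\def\Scal{{\mathcal S}}\def\Xcal{{\mathcal X}}
\def\hhat{{\hat h}}\def\Kbar{{\bar K}}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\En}{En}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Sharp Non-archimedean Equidistribution]{Sharp Non-archimedean Equidistribution on Projective Varieties with a Global Application}
\author{Claude}
\date{Autonomous unpublished manuscript}

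\begin{abstract}
Let $X$ be a polarized projective variety over an algebraically closed, complete, non-archimedean field. We bound the equidistribution error of a configuration $Z$ of level $n$ on $X$ in terms of its local discrepancy $D(Z)$, extending and sharpening an inequality of Petsche for elliptic curves. For the canonical measure of any polarized dynamical system, in any dimension and characteristic, the bound is $C_1D(Z)^{1/2}+O(\log(2n)/n)$ with $C_1$ explicit. We show that the exponent, the constant and the secondary term are best possible. As an application we prove a quantitative form, at non-archimedean places, of the theorems of Yuan, Faber and Gubler on points of small canonical height.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main local inequality}

Fix an algebraically closed field $\KK$, complete for a non-trivial non-archimedean absolute value. For a finite set $Z$ of points on an elliptic curve $E/\KK$, Petsche \cite[Thm.~1]{Pet} proved that
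\begin{equation}\label{Petsche}
\bigg|\frac1{|Z|}\sum_{P\in Z}F(P)-\int Fd\mu\bigg|\le C_1(F)\bigg(D_E(Z)+\frac{C_2(F)}{|Z|}\bigg)^{1/2}.
\end{equation}
Here $\mu$ is the canonical measure on the Berkovich space of $E$, the function $F$ belongs to a dense class, and $D_E$ is the local discrepancy of Baker--Petsche \cite{BP}. Our main result is an inequality of this kind on every projective variety, in a form which is optimal for canonical measures.

Let $X/\KK$ be an integral projective variety of dimension $d\ge1$, possibly singular, with Berkovich space $\Xsf$. Let $L$ be a very ample line bundle with a continuous semipositive metric $\phi$, and let $\mu=c_1(\phi)^d/(L^d)$ be its Chambert-Loir measure. We write line bundles and metrics additively. The main example comes from a \emph{polarized dynamical system}, that is, a morphism $f:X\to X$ with $f^*L\simeq qL$ for some $q\ge2$. Its \emph{canonical metric} is the one with $f^*\phi=q\phi$.

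Put $N_n=\dim H^0(X,nL)$. A \emph{configuration of level $n$} is a set $Z$ of $N_n$ points of $X(\KK)$ on which no nonzero section of $nL$ vanishes identically. Write $\det Z$ for the determinant of the values on $Z$ of a fixed basis of $H^0(X,nL)$. The \emph{local discrepancy} of $Z$ is
\[
D(Z)=\frac1{nN_n}\log\frac{\sup_{Z'}|\det Z'|_{n\phi}}{|\det Z|_{n\phi}}\ \ge0,
\]
where $Z'$ runs over the configurations of level $n$. It is independent of the basis, and $Z$ is called a \emph{Fekete configuration} if $D(Z)=0$. This is the natural analogue of $D_E$. Indeed, on an elliptic curve with $L=3(O)$ and N\'eron function $\lambda$, the Frobenius--Stickelberger formula identifies $-\log|\det Z|_{n\phi}$ with $\sum_{i<j}\lambda(P_i-P_j)+\lambda(\sum P_i)$ up to a constant.

A \emph{Fubini--Study metric} on $bL$ is a metric $\log\max_i|u_i|$, where the $u_i$ are finitely many sections without a common zero. Our space $\Scal(\Xsf)$ of test functions consists of the functions
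\[
F=c(\psi_1-\psi_2),
\]
where $c>0$ is rational and $\psi_1,\psi_2$ are Fubini--Study metrics on $bL$ for some $b\ge1$. By Stone--Weierstrass it is dense in the space of continuous functions on $\Xsf$. We put $\deg F=cb$, for any such presentation, and $\osc F=\max F-\min F$. Finally we set
\[
C_1(F)=(2d\cdot\deg F\cdot\osc F)^{1/2}.
\]

\begin{thm}\label{Main}
For each $F\in\Scal(\Xsf)$ there is a constant $C_2(F)$, depending also on $X$, $L$ and $\phi$, such that
\begin{equation}\label{MainIneq}
\bigg|\frac1{|Z|}\sum_{P\in Z}F(P)-\int Fd\mu\bigg|\le C_1(F)D(Z)^{1/2}+C_2(F)\eta_n
\end{equation}
for all $n\ge1$ and all configurations $Z$ of level $n$, where $\eta_n$ is as follows.
\begin{itemize}
\item[(a)] For any $\phi$ one may take $\eta_n=\inf(\sup|\phi-\Phi/a|+a/n)$, the infimum over all $a\ge1$ and all Fubini--Study metrics $\Phi$ on $aL$. This tends to $0$, and it is $O(1/n)$ if a multiple of $\phi$ is Fubini--Study.
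\item[(b)] If $\phi$ is the canonical metric of a polarized dynamical system, one may take $\eta_n=\log(2n)/n$.
\end{itemize}
\end{thm}

On a curve we have $|Z|\asymp n$, so the secondary term in \eqref{Petsche} has size $n^{-1/2}$, against $\log(2n)/n$ in (b). On elliptic curves Petsche's leading constant, the $L^2$-norm of $F'$, is finer than ours. Proposition~\ref{Elliptic} shows that there one can keep both his constant and his discrepancy, with secondary term $O(1/|Z|)$. In the generality of Theorem~\ref{Main}(b), neither term can be improved.

\begin{thm}\label{Sharp}
Let $d\ge1$, and call the left side of \eqref{MainIneq} the error of $Z$.
\begin{itemize}
\item[(a)] Give $\Ocal(1)$ on $\PP^d$ its standard metric, which is canonical for the power maps. There are a test function $F$ and configurations $Z_n$ of level $n$ with $D(Z_n)\asymp1/n$ whose error is asymptotic to $C_1(F)D(Z_n)^{1/2}>0$. For the same $F$ there are Fekete configurations whose error is asymptotic to $d/n$.
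\item[(b)] Suppose that the residue characteristic is not $2$. There are a polarized dynamical system of dimension $d$, a test function and a constant $c>0$ such that, for infinitely many $n$, some configurations of level $n$ have arbitrarily small discrepancy and error at least $c\log n/n$.
\end{itemize}
\end{thm}

\subsection{The global equidistribution theorem}

Let $K$ be a number field, or a global function field in the sense of \cite[\S4.1]{Pet}, and let $v$ be a non-archimedean place. Write the product formula as $\sum_wc_w\log|x|_w=0$, normalized so that $c_v=1$. Let $(X,L,f)$ be a polarized dynamical system over $K$, with $X$ geometrically integral of dimension $d\ge1$ and $L$ very ample. Let $\hhat$ be its canonical height \cite{CS}, and let $\hhat(Z)$ be the average of $\hhat$ over a finite set $Z$. Embed $\Kbar$ in the completed algebraic closure $\KK_v$ of $K_v$, and let $\mu_v$ be the canonical measure on $\Xsf_v$.

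\begin{thm}\label{Global}
For each $F\in\Scal(\Xsf_v)$ there is a constant $C_3(F)$ with the following property. Let $n\ge1$, and let $Z\subset X(\Kbar)$ be either an $\Aut(\Kbar/K)$-orbit or an $\Aut(\Kbar/K)$-stable set of $N_n$ points. If no nonzero element of $H^0(X_{\Kbar},nL)$ vanishes on all of $Z$, then
\[
\bigg|\frac1{|Z|}\sum_{P\in Z}F(P)-\int Fd\mu_v\bigg|\le C_1(F)\,\hhat(Z)^{1/2}+C_3(F)\Big(\frac{\log 2n}{n}\Big)^{1/2}.
\]
\end{thm}

We do not know whether the logarithm is needed in this global statement. It is absent from \cite[Thm.~2]{Pet}, which treats elliptic curves over function fields.

\subsection{Other work}

The qualitative form of Theorem~\ref{Global} is due to Yuan \cite{Yuan}, Faber \cite{Fab} and Gubler \cite{Gub}, following Szpiro--Ullmo--Zhang \cite{SUZ}. Favre--Rivera-Letelier \cite{FRL} obtained the rate of Theorem~\ref{Global} on $\PP^1$. In higher dimension Yap \cite{Yap} proved a quantitative theorem for smooth varieties at archimedean places, with a power of $n$ that depends on the dynamical system.

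Non-archimedean Fekete configurations were shown to equidistribute, without a rate, by Boucksom--Eriksson \cite{BE} and Boucksom--Gubler--Martin \cite{BGM}. They follow the variational method of \cite{BBW}. Over the complex numbers, rates appear in \cite{LOC}, \cite{DMN} and \cite{Wu}. Looper \cite{Loo} introduced the same determinants as higher-dimensional Arakelov--Green's functions; see also \cite{LY}. The global estimate \eqref{Looper} below is hers, after Baker \cite{Bak}, and we reprove it only for completeness.

Several of our tools adapt known ideas. Comparing volumes by restricting to a divisor is the mechanism of Siu's inequality as used in \cite{Yuan} and \cite{BGM}; we apply it at a fixed level $n$. Lemma~\ref{Hilbert} is a bound of the type found in \cite{YZ}, proved with Okounkov's valuation vectors. Lemma~\ref{HS} adds an error term to the Hilbert--Samuel formula of \cite{BE}. The extension of sections with subexponential loss of norm is due to Chen--Moriwaki \cite{CM}. We need a stronger estimate, which we derive from Bartenwerfer's vanishing theorem \cite{Bar}, the discriminant argument in its proof in \cite{KST}, and a resolution in the style of Beilinson \cite{Bei}.

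\subsection{Plan of the paper}

Section~\ref{Prelim} collects facts on metrics and determinants. We prove Theorem~\ref{Main}(a) in \S\ref{Local} and Theorem~\ref{Main}(b) in \S\ref{Canonical}. Theorem~\ref{Sharp} is proved in \S\ref{Optimal} and Theorem~\ref{Global} in \S\ref{GlobalSec}.

\section{Non-archimedean Preliminaries}\label{Prelim}

\subsection{Overview}

Let $\OO$ be the valuation ring of $\KK$ and $k$ its residue field. All metrics are continuous. The difference of two metrics on one bundle is a function $G$ on $\Xsf$, with sup norm $\|G\|$, and $|s|_{\chi+G}=e^{-G}|s|_\chi$. The sup norm of a section is $\|s\|_\chi$. Facts recalled without proof in this section may be found in \cite{BE} and \cite[\S1]{BGM}.

\subsection{Measures and models}\label{Models}

A metric is semipositive when it is a uniform limit of metrics $\Phi/a$ with $\Phi$ Fubini--Study. Semipositive metrics $\chi_1,\dots,\chi_d$ define a positive measure $c_1(\chi_1)\cdots c_1(\chi_d)$ whose mass is the intersection number of the bundles. This measure is symmetric and multilinear in the metrics, and integration by parts is valid. Hence, if $F=\psi_1-\psi_2$ as above and $\chi,\chi'$ are semipositive metrics on $nL$, then
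\begin{equation}\label{CLN}
\Big|\int F\big(c_1(\chi)^d-c_1(\chi')^d\big)\Big|\le 2db(L^d)n^{d-1}\|\chi-\chi'\|.
\end{equation}
Moreover the energy
\[
\En(\chi,\chi')=\frac1{(d+1)!}\sum_{i=0}^d\int(\chi-\chi')\,c_1(\chi)^ic_1(\chi')^{d-i}
\]
satisfies the cocycle identity $\En(\chi,\chi'')=\En(\chi,\chi')+\En(\chi',\chi'')$.

Sums of Fubini--Study metrics are Fubini--Study. By adjoining small multiples of a basis, we may assume that the sections defining such a metric span all sections. Given finitely many Fubini--Study metrics on positive multiples of $L$, take the closure of $X$ in the corresponding product of projective spaces over $\OO$, and then its integral closure in $X$. By \cite[Thm.~4.20]{BE} this is a flat projective model $\Xcal$ with reduced special fiber. The metrics come from globally generated line bundles on $\Xcal$ whose sum is ample.

Each component $W$ of the special fiber determines a point $\xi_W\in\Xsf$ at which no nonzero section vanishes. Suppose that $\chi$ comes from a nef line bundle $\Acal$ on $\Xcal$. Then $\|s\|_\chi=\max_W|s(\xi_W)|_\chi$, the unit ball of this norm is the free $\OO$-module $H^0(\Xcal,\Acal)$, and
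\[
c_1(\chi)^d=\sum_W(\Acal^d\cdot W)\,\delta_{\xi_W}.
\]

\subsection{Determinants}

An ultrametric norm on a space $H$ of dimension $N$ induces the norm $\|\omega\|=\inf\{\prod\|e_i\|:\omega=e_1\wedge\dots\wedge e_N\}$ on $\det H$. For a subspace $H'$, with the subspace and quotient norms, the isomorphism $\det H\simeq\det H'\otimes\det(H/H')$ is an isometry \cite[\S2]{BE}.

For a metric $\chi$ on $nL$ and a configuration $Z$ of level $n$, put
\[
I_\chi(Z)=-\log|\det Z|_\chi,\qquad V(\chi)=\inf_ZI_\chi(Z).
\]
Thus $I_{n\phi}(Z)-V(n\phi)=nN_nD(Z)$. Writing $\sum_ZG$ for $\sum_{P\in Z}G(P)$, we also have $I_{\chi+G}(Z)=I_\chi(Z)+\sum_ZG$.

Suppose that $I_\chi(Z)\le V(\chi)+\delta$. For $P\in Z$ let $\ell_P\ne0$ be a section vanishing on $Z\setminus\{P\}$. Letting $P$ vary in $\det Z$, and then using Lagrange interpolation, we find
\begin{equation}\label{Lagrange}
\|\ell_P\|_\chi\le e^\delta|\ell_P(P)|_\chi,\qquad \|s\|_\chi\le e^\delta\max_{P\in Z}|s(P)|_\chi\quad\text{for all }s.
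\end{equation}
Let $\omega_n$ be the exterior product of the fixed basis. The first inequality and Hadamard's inequality give $|\det Z|_\chi\le\|\omega_n\|_\chi\le e^{N_n\delta}|\det Z|_\chi$. Hence
\[
V(\chi)=-\log\|\omega_n\|_\chi.
\]
The second inequality shows that $\|\cdot\|_\chi$ can be computed on a countable subset of $X(\KK)$.

\subsection{A bound for Hilbert functions}

\begin{lem}\label{Hilbert}
Let $W/k$ be an integral projective variety of dimension $d$. If $\Acal$ is nef and $\Bcal$ is ample and globally generated, then $h^0(W,\Acal)\le(\Acal+d\Bcal)^d/d!$.
\end{lem}

\begin{proof}
Choose sections $b_0,\dots,b_d$ of $\Bcal$ such that the $x_i=b_i/b_0$, $1\le i\le d$, are algebraically independent. Extend the lexicographic valuation of $k(x_1,\dots,x_d)$ to $k(W)$. The value group $\Gamma\subset\QQ^d$ contains $\ZZ^d$ with finite index $\iota$. The residue field is $k$, so a finite-dimensional subspace of $k(W)$ takes as many values as its dimension. We regard sections as functions, using $b_0$ and a rational section of $\Acal$. Let $\Sigma$ be the set of values taken by $H^0(\Acal)$. Choose $m_0$ such that the values of $H^0(m_0\Bcal)$ meet every class of $\Gamma/\ZZ^d$.

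The products $y^mx^\beta z$, with $y\in H^0(\Acal)$, $\beta\in\{0,\dots,m\}^d$ and $z\in H^0(m_0\Bcal)$, are sections of $m(\Acal+d\Bcal)+m_0\Bcal$. For each $\sigma\in\Sigma$, their values include all but $O(m^{d-1})$ of the $\iota m^d$ points of $\Gamma$ in the cube $m\sigma+[0,m)^d$. A point lies in at most $\iota$ of these cubes, because a half-open unit cube contains exactly $\iota$ points of $\Gamma$. Therefore
\[
h^0\big(m(\Acal+d\Bcal)+m_0\Bcal\big)\ge|\Sigma|m^d-O(m^{d-1}).
\]
Now let $m\to\infty$ and apply asymptotic Riemann--Roch.
\end{proof}

\section{The Main Local Inequality}\label{Local}

\subsection{Overview}

We first show that all configurations of small discrepancy give nearly the same average to $F$, and that this average is a Lipschitz function of the metric. We then compute it for Fubini--Study metrics.

By homogeneity we may assume that $F=\psi_1-\psi_2$, with $\psi_1,\psi_2$ Fubini--Study on $bL$. We may also assume that $F$ is nonconstant. Extending $\KK$ changes neither $\int Fd\mu$ nor $D(Z)$, the latter because $\KK$-points are dense in the Berkovich space of $X^{N_n}$. So in \S\ref{Local} and \S\ref{Canonical} we assume that $k$ is uncountable. For a metric $\chi$ on $nL$ with $n\ge b$, put
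\[
\Lambda(\chi)=V(\chi+F)-V(\chi),\qquad\rho_n=N_n-N_{n-b}.
\]

\subsection{Restriction to a divisor}

\begin{lem}\label{Lipschitz}
Any two metrics $\chi,\chi'$ on $nL$ satisfy $|\Lambda(\chi)-\Lambda(\chi')|\le\rho_n\osc(\chi-\chi')$.
\end{lem}

\begin{proof}
Fix $i\in\{1,2\}$ and write $\psi_i=\log\max_j|u_j|$. Let $\sigma_i=\sum c_ju_j$ with $c_j\in\OO$. Then $|\sigma_i|_{\psi_i}\le1$. Equality holds at a given point of $X(\KK)$ unless the reduction of $(c_j)$ lies in a certain hyperplane. As $k$ is uncountable, we can choose this reduction so that equality holds on any prescribed countable set. By \eqref{Lagrange} we can therefore arrange that multiplication by $\sigma_i$ is an isometric embedding
\[
\big(H^0(X,(n-b)L),\|\cdot\|_{\chi-\psi_2}\big)\longrightarrow\big(H^0(X,nL),\|\cdot\|_{\chi-\psi_2+\psi_i}\big),
\]
and likewise for $\chi'$.

The cokernel $Q_i$ has dimension $\rho_n$. Write $\omega_n=(\sigma_i\omega_{n-b})\otimes\omega_{Q_i}$. For a metric $\theta$ on $nL$, let $V_i(\theta)=-\log\|\omega_{Q_i}\|$, computed with the quotient of $\|\cdot\|_\theta$. Then $V(\chi-\psi_2+\psi_i)=V(\chi-\psi_2)+V_i(\chi-\psi_2+\psi_i)$. Subtracting the case $i=2$ from the case $i=1$ gives
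\begin{equation}\label{Quotient}
\Lambda(\chi)=V_1(\chi+F)-V_2(\chi),
\end{equation}
and the same holds for $\chi'$. Each $V_i$ is increasing, and $V_i(\theta+c)=V_i(\theta)+\rho_nc$ for constants $c$. So when $\chi'$ is replaced by $\chi$, each of $V_1$ and $V_2$ in \eqref{Quotient} changes by an amount between $\rho_n\min(\chi-\chi')$ and $\rho_n\max(\chi-\chi')$.
\end{proof}

We record two remarks for later use. First, one pair $\sigma_1,\sigma_2$ gives \eqref{Quotient} for any countable family of metrics $\chi$. Second, a residue class of vectors $(c_j)$ is Zariski dense. By Bertini's theorem we may thus assume that each divisor $\{\sigma_i=0\}$ is reduced, and integral if $d\ge2$.

\begin{prop}\label{Compare}
Let $\chi$ be any metric on $nL$, and put $\kappa=\rho_n\osc F$. If $I_\chi(Z)=V(\chi)+\delta$, then
\[
\Big|\sum_ZF-\Lambda(\chi)\Big|\le(2\kappa\delta)^{1/2}+\kappa.
\]
\end{prop}

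\begin{proof}
Lemma~\ref{Lipschitz} gives $|\Lambda(\chi+jF)-\Lambda(\chi)|\le|j|\kappa$ for $j\in\ZZ$. Summing over $j$, we obtain for every integer $t\ge1$
\[
V(\chi)+\delta\pm t\sum_ZF=I_{\chi\pm tF}(Z)\ge V(\chi\pm tF)\ge V(\chi)\pm t\Lambda(\chi)-\frac{\kappa t(t+1)}2.
\]
So $|\sum_ZF-\Lambda(\chi)|\le\delta/t+\kappa(t+1)/2$. Take $t=\max(1,\lceil(2\delta/\kappa)^{1/2}\rceil)$.
\end{proof}

\subsection{Fekete configurations for Fubini--Study metrics}

The point of the next lemma is that its constant does not depend on the metrics.

\begin{lem}\label{Fekete}
Let $\Phi_i$ be finitely many Fubini--Study metrics on bundles $a_iL$ with $a_i\ge1$, and put $a=\sum a_i$. Let $\chi$ be a metric on $nL$, $n\ge1$, which is a nonnegative integer combination of the $\Phi_i$. Let $G$ be a function which is an integer combination of the $\Phi_i$. Then some configuration $Z$ satisfies $I_\chi(Z)=V(\chi)$ and
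\[
\Big|\sum_ZG-\frac1{d!}\int G\,c_1(\chi)^d\Big|\le Can^{d-1}\|G\|,
\]
where $C$ depends only on $X$ and $L$.
\end{lem}

\begin{proof}
Take the model $\Xcal$ of \S\ref{Models}. Let $\Acal$ and $\Bcal$ be the line bundles inducing $\chi$ and $\sum\Phi_i$. Each component $W$ has a dense affine open subset $U_W$ which meets no other component and on which all our line bundles are trivial. On the affinoid reducing to $U_W$ we have $G=\log|u|$ for a unit $u$. The sup norm of this affinoid is multiplicative, so $|u|$ is constant and $G=G(\xi_W)$ there.

An $\OO$-basis of $H^0(\Xcal,\Acal)$ reduces to linearly independent sections on $\bigcup U_W$. Choose $N_n$ closed points of $\bigcup U_W$ at which their determinant is nonzero, and lift them to $Z\subset X(\KK)$. In this basis $|\det Z|_\chi=1$, which is the largest possible value. So $I_\chi(Z)=V(\chi)$.

Let $N_W$ be the number of chosen points on $W$. They impose independent conditions on $H^0(W,\Acal)$. By Lemma~\ref{Hilbert}, both $N_W$ and $M_W=(\Acal^d\cdot W)/d!$ are at most $((\Acal+d\Bcal)^d\cdot W)/d!$. Consequently
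\[
\sum_W|N_W-M_W|\le\frac{2(n+da)^d(L^d)}{d!}-N_n-\frac{n^d(L^d)}{d!},
\]
which is $O(an^{d-1})$ if $a\le n$. If $a>n$, the trivial bound $O(n^d)$ suffices. The quantity to be estimated is $\sum_W(N_W-M_W)G(\xi_W)$, so the lemma follows.
\end{proof}

\subsection{The proof of Theorem \ref{Main}(a)}

The left side of \eqref{MainIneq} is at most $\osc F$, and $\eta_n\ge1/(2n)$ in both parts of the theorem. So we may assume that $n$ is large and that $D(Z)\le\osc F$. Since $n\rho_n/N_n=db+O(1/n)$, Proposition~\ref{Compare} gives
\[
\frac1{N_n}\Big|\sum_ZF-\Lambda(n\phi)\Big|\le C_1(F)D(Z)^{1/2}+O(1/n).
\]
Thus both parts of Theorem~\ref{Main} reduce to the estimate
\begin{equation}\label{Goal}
\Lambda(n\phi)=\frac{n^d}{d!}\int F\,c_1(\phi)^d+O(n^d\eta_n).
\end{equation}

To prove it in case (a), fix a Fubini--Study metric $\Phi_0$ on $L$, and let $\Phi$ be one on $aL$. We may assume $a\le n$, since $|\Lambda(n\phi)|\le N_n\|F\|$. Write $n=ma+m'$ with $0\le m'<a$, and put $\chi=m\Phi+m'\Phi_0$. Then
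\[
\|\chi-n\phi\|\le n\|\phi-\Phi/a\|+O(a).
\]
Apply Lemma~\ref{Fekete} to the family $\Phi,\Phi_0,\psi_1,\psi_2$, and then Proposition~\ref{Compare} with $\delta=0$. This gives $\Lambda(\chi)=\frac1{d!}\int Fc_1(\chi)^d+O(an^{d-1})$. By Lemma~\ref{Lipschitz} and \eqref{CLN}, replacing $\chi$ by $n\phi$ changes each side by $O(n^{d-1}\|\chi-n\phi\|)$. The implied constants do not depend on $a$ or $\Phi$, so \eqref{Goal} follows. \qed

\subsection{Elliptic curves}

Here a small change in Petsche's own argument gives the secondary term $1/|Z|$. We use the notation of \cite[\S3]{Pet}. Thus $\Gamma$ is a finite subgraph containing the skeleton $\Sigma$, with retraction $r_\Gamma$, and
\[
|Z|^2D_E(Z)=\sum_{P\ne Q}i(P,Q)+\sum_{P,Q}j(P,Q).
\]

\begin{prop}\label{Elliptic}
Suppose that $F=F\circ r_\Gamma$ is absolutely continuous on $\Gamma$ with $F'\in L^2(\Gamma)$. For every nonempty finite $Z\subset E(\KK)$, the left side of \eqref{Petsche} is at most
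\[
\|F'\|_{L^2(\Gamma)}D_E(Z)^{1/2}+\|F'\|_{L^1(\Gamma)}/|Z|.
\]
\end{prop}

\begin{proof}
In \cite[\S3.5]{Pet} the error is written as $\int_\Gamma F'G$, where $\int_\Sigma G^2=|Z|^{-2}\sum j(P,Q)$. Off $\Sigma$ one has $G=\nu/|Z|$, where $\nu(x)$ counts the points of $Z$ whose path to $\Sigma$ passes through $x$. The paths from $P$ and $Q$ overlap in length $i(P,Q)$, so $\int_{\Gamma\setminus\Sigma}\nu(\nu-1)\le\sum_{P\ne Q}i(P,Q)$. Define $G_1$ like $G$, but with $\max(\nu-1,0)$ in place of $\nu$. Then $\int_\Gamma G_1^2\le D_E(Z)$ and $|G-G_1|\le1/|Z|$. Apply the Cauchy--Schwarz inequality to $\int_\Gamma F'G_1$.
\end{proof}

\section{Canonical Metrics}\label{Canonical}

\subsection{Overview}

Now let $\phi$ be the canonical metric of $f$. Part (a) gives only $\eta_n=O(n^{-1/2})$. To do better we evaluate the terms of \eqref{Quotient} by comparing quotient norms with sup norms on a divisor.

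Let $s=(s_0,\dots,s_r)$ be a basis of $H^0(X,L)$. After replacing $f$ by an iterate, we have $f^*s=A(s)$ for a tuple $A$ of forms of degree $q$. Rescaling the isomorphism $f^*L\simeq qL$ only adds a constant to $\phi$, so we may assume that $A$ has coefficients in $\OO$. Put $s^{(j)}=(f^j)^*s$ and $\Phi_j=\log\max_i|s_i^{(j)}|$. Then
\begin{equation}\label{Tower}
s^{(j+1)}=A(s^{(j)}),\qquad\|\Phi_j-q^j\phi\|\le\|\Phi_0-\phi\|.
\end{equation}

\subsection{A Hilbert--Samuel estimate}

\begin{lem}\label{HS}
Let $\tau$ be a Fubini--Study metric on $L$. Let $\theta$ be a metric on $L$ for which there are Fubini--Study metrics $\Theta_j$ on $q^jL$ with $\|\Theta_j-q^j\theta\|$ bounded. Then
\[
V(n\theta)-V(n\tau)=n^{d+1}\En(\theta,\tau)+O(n^d\log2n).
\]
\end{lem}

\begin{proof}
We may take $\Theta_0=\tau$. For semipositive metrics on $nL$, put $R(\chi',\chi)=V(\chi')-V(\chi)-\En(\chi',\chi)$. This satisfies the cocycle identity and is $O(n^d\|\chi'-\chi\|)$.

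Start from $n\Theta_0$. For $j=0,1,\dots$ in turn, replace $q$ copies of $\Theta_j$ by one copy of $\Theta_{j+1}$, and do so $\lfloor n/q^{j+1}\rfloor$ times. The result is $\sum n_j\Theta_j$, where the $n_j$ are the base $q$ digits of $n$. It lies within $O(\log2n)$ of $n\theta$.

A single replacement changes a metric $\chi$ to $\chi'=\chi+G$, where $G=\Theta_{j+1}-q\Theta_j$ is uniformly bounded. Let $Z,Z'$ be given by Lemma~\ref{Fekete} for $\chi,\chi'$ and the family $\Theta_0,\dots,\Theta_{j+1}$. Then
\[
\sum_{Z'}G\le V(\chi')-V(\chi)\le\sum_ZG.
\]
Each measure $c_1(\chi)^ic_1(\chi')^{d-i}$ dominates $c_1(\chi-q\Theta_j)^d$, and exceeds it in mass by $O(q^jn^{d-1})$. So Lemma~\ref{Fekete} gives $R(\chi',\chi)=O(q^jn^{d-1})$. Each of the $O(\log2n)$ values of $j$ therefore contributes $O(n^d)$ in total.
\end{proof}

\subsection{Sheaves of small sections}

For a metric $\chi$, let $\Ocal^<(\chi)$ be the sheaf, in the Berkovich topology, of analytic sections with $|\cdot|_\chi<1$ at every point. Its stalk at $\xi$ consists of the germs of norm less than $1$ at $\xi$. On projective space we write $\Ocal^<(m)$ when $\chi$ is the standard metric on $\Ocal(m)$.

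We use the following theorem of Bartenwerfer (\cite{Bar}; see \cite[\S1]{KST}). If $U$ is a smooth affinoid, then some nonzero element of $\OO$ kills $H^l(U,\Ocal^<)$ for all $l\ge1$. Here $\Ocal^<$ is the sheaf of functions of sup norm less than $1$, in the rigid topology.

\begin{lem}\label{Projective}
Let $\Psf$ be the Berkovich space of $\PP^{d-1}$. Some nonzero $\lambda\in\OO$ kills $H^l(\Psf,\Ocal^<(m))$ for all $l\ge1$ and $m\ge0$.
\end{lem}

\begin{proof}
Cover projective space by its standard closed polydiscs. On each intersection of these, $\Ocal^<(m)\simeq\Ocal^<$. The \v Cech complex is exact in positive degrees by the usual computation with monomials, since these are orthonormal. Bartenwerfer's theorem and the \v Cech spectral sequence now give the assertion in the rigid topology. The rigid and Berkovich cohomologies agree for the coherent sheaf $\Ocal(m)$. They also agree for $\Ocal(m)/\Ocal^<(m)$, which is overconvergent (\cite[Lem.~1.5.2]{vdP}, \cite[\S1]{KST}). Hence they agree for $\Ocal^<(m)$.
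\end{proof}

Let $Y\subset X$ be a reduced divisor in $|bL|$, integral if $d\ge2$, with Berkovich space $\Ysf$. Choose $p_0,\dots,p_{d-1}\in H^0(X,L)$ defining a finite, generically \'etale map $\pi:Y\to\PP^{d-1}$. Let $\tau$ be the Fubini--Study metric on $L$ defined by the $p_i$ together with multiples of the $s_i$, taken so small that $\tau=\log\max|p_i|$ on $\Ysf$. On either $\Xsf$ or $\Ysf$, put
\[
\Mcal(\chi)=\bigoplus_{m\ge0}\Ocal^<(\chi+m\tau).
\]
Both spaces are compact, so cohomology commutes with this sum. Also $H^l(\Ysf,\cdot)=0$ for $l\ge d$, by the bound on topological dimension in \cite[Thm.~3.2.6]{Ber}.

\begin{lem}\label{Discriminant}
There are $\gamma\ge1$ and $g\in H^0(X,\gamma L)$, with $\|g\|_{\gamma\tau}\le1/e$ and $g$ nonzero on each component of $Y$, such that multiplication by $g$ kills $H^l(\Ysf,\Mcal(0))$ for $l\ge1$ and kills the cokernel of $H^0(\Xsf,\Mcal(0))\to H^0(\Ysf,\Mcal(0))$.
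\end{lem}

\begin{proof}
For some large $a$, choose $w_i\in H^0(X,aL)$ with $\|w_i\|_{a\tau}\le1$ which form a basis of the generic fiber of $\pi_*(aL|_Y)$. The trace $\pi_*(mL|_Y)\to\Ocal(m)$ maps $\pi_*\Ocal^<(m\tau)$ into $\Ocal^<(m)$ and does not increase sup norms. Indeed, over the dense \'etale locus it is a sum over the fiber, and the bound extends by continuity. Thus $M=(\Tr(w_iw_j))$ is a matrix of forms over $\OO$. Its determinant $g_0$ is a nonzero form, of degree $\gamma$ say. Every local section $y$ of $\pi_*(mL|_Y)$ satisfies
\[
g_0y=\sum_ih_iw_i,\qquad\text{where }(h_i)_i=\operatorname{adj}(M)\cdot(\Tr(yw_j))_j.
\]
So multiplication by $g_0$ on $\pi_*\Ocal^<(m\tau)$ factors through a sum of copies of $\Ocal^<(m+\gamma-a)$.

The map $\Ysf\to\Psf$ is proper with finite fibers, so $\pi_*$ preserves cohomology. By Lemma~\ref{Projective}, $\lambda g_0$ kills $H^l(\Ysf,\Mcal(0))$ for $l\ge1$. If $y$ is a global section of norm less than $1$, the $h_i$ are forms in $p_0,\dots,p_{d-1}$ whose coefficients have absolute value less than $1$. Then $\sum h_iw_i$ extends $g_0y$ to $X$ with norm less than $1$. Take for $g$ a sufficiently small nonzero scalar multiple of $\lambda g_0(p_0,\dots,p_{d-1})$.
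\end{proof}

Define the \emph{order} of an $\OO[g]$-module to be the least $t\ge0$ such that $g^t$ kills it. If $\|\chi-\chi'\|\le t$ with $t$ an integer, then $g^t$ maps each of $\Mcal(\chi)$ and $\Mcal(\chi')$ into the other. So changing metrics by at most $t$ changes the orders of the associated cohomology groups and cokernels by at most $2t$. We call this a \emph{change of metric}.

\subsection{Extension of sections}

Call a bounded complex $\cdots\to\Ccal_1\to\Ccal_0$ on $\PP^r_\OO$ \emph{admissible} if each term is a finite sum of bundles $\Ocal(i)$ with $i\ge0$. Call it \emph{small} if, in addition, every such $i$ is at most $r$.

\begin{lem}\label{Resolution}
Every admissible complex $\Ccal$ receives a quasi-isomorphism from a small one.
\end{lem}

\begin{proof}
View $\Ccal$ as a complex of graded free modules over $S=\OO[x_0,\dots,x_r]$, and put $J=(x_0,\dots,x_r)$. Suppose that the largest twist is $m>r$. The summands $S(m)$ form a subcomplex $B\otimes S(m)$, with $B$ a complex of free $\OO$-modules. The quotient $\Ccal'$ has twists less than $m$. Replacing $B\otimes S(m)$ by $B\otimes J(m)$ gives a subcomplex of $\Ccal$ with the same associated sheaves. This subcomplex is the cone of a map $\Ccal'[-1]\to B\otimes J(m)$.

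The Koszul resolution $\Kcal\to J(m)$ has twists between $m-r-1\ge0$ and $m-1$. Since $\Ccal'$ is a bounded complex of free modules, the map above lifts to $B\otimes\Kcal$. The cone of the lift is admissible, has twists less than $m$, and maps quasi-isomorphically to $\Ccal$ on $\PP^r_\OO$. Now induct on $m$.
\end{proof}

\begin{prop}\label{Extension}
There is a constant $C$ with the following property. If $n\ge1$, $t\ge C\log2n$ and $y\in H^0(Y,nL)$ has $\|y\|_{n\phi}<1$, then $g^ty$ extends to a section on $X$ of norm less than $1$ for $n\phi+t\gamma\tau$.
\end{prop}

\begin{proof}
Let $\Ccal$ be admissible, let $j\ge0$, and let $\chi$ be a metric. Replace each $\Ocal(i)$ in $\Ccal$ by $\Mcal(i\Phi_j+\chi)$, and substitute $s^{(j)}$ for $x$ in the differentials. This gives a complex of sheaves $\Ccal[j,\chi]$. Let $T(\Ccal,j,\chi)$ be the order of
\[
\coker\Big(H^0(\Xsf,\Ccal_0[j,\chi])\longrightarrow\mathbb H^0(\Ysf,\Ccal[j,\chi])\Big),
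\]
where $\mathbb H$ denotes hypercohomology. We make three observations.

(i) \emph{If $\Ccal'\to\Ccal$ is a quasi-isomorphism of admissible complexes, then $T(\Ccal,j,\chi)\le T(\Ccal',j,\chi)$.} On each chart $x_i\ne0$ the cone is a bounded acyclic complex of free modules. It therefore has a contracting homotopy, whose entries are forms over $\OO$ divided by powers of $x_i$. At a point where $|s_i^{(j)}|$ is maximal, this homotopy acts on the stalks of our sheaves. Hence $\Ccal'[j,\chi]\to\Ccal[j,\chi]$ is a quasi-isomorphism, and the cokernel for $\Ccal$ is a quotient of that for $\Ccal'$.

(ii) \emph{If $\Ccal$ is small and $m\ge0$, then}
\[
T(\Ccal,j+1,\chi+m\Phi_j)\le T(A^*\Ccal\otimes\Ocal(m),j,\chi)+O(1).
\]
Here $A^*\Ccal$ is the admissible complex obtained by substituting $A(x)$ for $x$ and $\Ocal(qi)$ for $\Ocal(i)$. By \eqref{Tower}, both sides involve the same complex of line bundles. The metrics differ by $i(\Phi_{j+1}-q\Phi_j)$ with $0\le i\le r$, so the claim is a change of metric. The constant is independent of $\Ccal$, $j$, $m$ and $\chi$.

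(iii) \emph{If $\Ccal$ is small, then $T(\Ccal,0,0)=O(1)$, uniformly in $\Ccal$.} By the hypercohomology spectral sequence, the cokernel has a filtration with $d$ graded pieces. One is a quotient of the cokernel of restriction from $\Xsf$ to $\Ysf$ on $H^0(\Ccal_0[0,0])$. The others are subquotients of $H^l(\Ysf,\Ccal_l[0,0])$ for $1\le l\le d-1$. Each term of the complex is a sum of sheaves $\Mcal(i\Phi_0)$ with $0\le i\le r$. Since $\Mcal(i\tau)$ is a tail of the graded sheaf $\Mcal(0)$, Lemma~\ref{Discriminant} and a change of metric bound the order of each piece.

Now write $n=\sum_{j<h}n_jq^j$ in base $q$, with $h=O(\log2n)$, and put $\chi_j=\sum_{l<j}n_l\Phi_l$. Let $T_j$ be the supremum of $T(\Ccal,j,\chi_j)$ over all small $\Ccal$. By (ii), Lemma~\ref{Resolution} and (i), we have $T_{j+1}\le T_j+O(1)$. By (iii), $T_0=O(1)$. Hence $T_h=O(\log2n)$. Take $\Ccal=\Ocal$, placed in degree $0$. Since $\|\chi_h-n\phi\|=O(\log2n)$, a last change of metric completes the proof.
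\end{proof}

\subsection{The proof of Theorem \ref{Main}(b)}

Let $n$ be so large that $H^0(X,nL)\to H^0(Y,nL)$ is onto. A metric $\chi$ on $nL$ defines two norms on $H^0(Y,nL)$: the sup norm $\|\cdot\|_\chi$ over $Y$, and the quotient norm $\|\cdot\|^\flat_\chi\ge\|\cdot\|_\chi$. Let $V_Y(\chi)\ge V^\flat(\chi)$ be the corresponding values of $-\log\|\omega\|$, for a fixed generator $\omega$ of the determinant. We claim that for $\theta\in\{\Phi_0,\phi\}$ there is a constant $c_\theta$ with
\begin{equation}\label{Flat}
V^\flat(n\theta)-V^\flat(n\tau)=c_\theta n^d+O(n^{d-1}\log2n).
\end{equation}
With $V_Y$ in place of $V^\flat$, this is Lemma~\ref{HS} on $Y$ if $d\ge2$, and it is trivial if $d=1$. We define $c_\theta$ by that formula.

For a Fubini--Study metric $\log\max|u_i|$ on $L$, the two norms at level $n$ differ by a bounded factor. To see this, take the model of $Y$ from \S\ref{Models}. The Koszul complex of the $u_i$ and Serre vanishing show that the sup norm unit balls satisfy $B_n=\sum u_iB_{n-1}$ for large $n$. So it suffices to extend a basis of one fixed $B_{n_1}$. Applied to $\Phi_0$ and $\tau$, this proves \eqref{Flat} for $\theta=\Phi_0$. It also proves the upper bound in \eqref{Flat} for $\theta=\phi$.

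For the lower bound, let $t=\lceil C\log2n\rceil$ and $n'=n-t\gamma$. The subspace $H'=g^tH^0(Y,n'L)$ of $H^0(Y,nL)$ has codimension $O(tn^{d-2})$. Since $\|n\phi-n\tau\|=O(n)$, the quotient by $H'$ contributes $O(tn^{d-1})$ to the left side of \eqref{Flat}. On $H'$ we have
\[
\|g^ty\|^\flat_{n\phi}\le e^{O(t)}\|y\|_{n'\phi},\qquad\|g^ty\|^\flat_{n\tau}\ge\|g^ty\|_{n\tau}\ge e^{-O(t)}\|y\|_{n'\tau}.
\]
The first inequality follows from Proposition~\ref{Extension}. The last holds because sup norms on $Y$ for multiples of $\tau$ are attained on a fixed finite set of points, where $g\ne0$. Therefore
\[
V^\flat(n\phi)-V^\flat(n\tau)\ge V_Y(n'\phi)-V_Y(n'\tau)-O(tn^{d-1})\ge c_\phi n^d-O(tn^{d-1}),
\]
and \eqref{Flat} is proved.

Choose $\sigma_1,\sigma_2$ as in the remarks after Lemma~\ref{Lipschitz}, so that \eqref{Quotient} holds for all the metrics $n\phi$ and $n\Phi_0$. Note that $V_1(\chi+F)=V_1(\chi)+O(n^{d-1})$. Applying \eqref{Flat} to both divisors $\{\sigma_i=0\}$, we find a constant $c$ with
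\[
\Lambda(n\phi)-\Lambda(n\Phi_0)=cn^d+O(n^{d-1}\log2n).
\]
Case (a) of \eqref{Goal} for $\Phi_0$ then gives $\Lambda(n\phi)=c'n^d+O(n^{d-1}\log2n)$ for a constant $c'$. Case (a) for $\phi$ forces $c'=\frac1{d!}\int Fc_1(\phi)^d$. This is \eqref{Goal} with $\eta_n=\log(2n)/n$. \qed

\section{The Optimality of the Local Inequality}\label{Optimal}

In this section we rescale the absolute value so that some $\varpi\in\KK$ has $|\varpi|=1/e$.

\subsection{The proof of Theorem \ref{Sharp}(a)}

In affine coordinates on $\PP^d$, let
\[
F=\log\frac{\max(1,|z_1|,\dots,|z_d|)}{\max(|\varpi|,|z_1|,|\varpi z_2|,\dots,|\varpi z_d|)}.
\]
Then $\deg F=\osc F=1$. Also $\int Fd\mu=0$, since $\mu$ is the Dirac mass at the Gauss point. Choose units $y_0,\dots,y_n$ with distinct residues, and let $1\le m\le n$. Put $x_i=\varpi y_i$ for $i<m$ and $x_i=y_i$ for $i\ge m$. Let $Z$ consist of the points $(x_{\beta_1},y_{\beta_2},\dots,y_{\beta_d})$ with $\beta_j\ge0$ and $\sum\beta_j\le n$. The polynomials
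\[
\prod_{l<\beta_1}(z_1-x_l)\prod_{j\ge2}\prod_{l<\beta_j}(z_j-y_l)
\]
form an $\OO$-basis of the integral polynomials of degree at most $n$. Their matrix of values on $Z$ is triangular. Reading off its diagonal, and evaluating $F$, we get
\[
nN_nD(Z)=\sum_{\beta:\,\beta_1<m}\beta_1,\qquad\sum_ZF=\#\{\beta:\beta_1<m\}.
\]
For $i=o(n)$, the number of $\beta$ with $\beta_1=i$ is asymptotic to $dN_n/n$. So $m=1$ gives $D(Z)=0$ and error asymptotic to $d/n$. The choice $m=\lceil\sqrt n\,\rceil$ gives $D(Z)\sim d/(2n)$ and error asymptotic to $d/\sqrt n\sim(2dD(Z))^{1/2}$. \qed

\subsection{The proof of Theorem \ref{Sharp}(b)}

First let $d=1$ and $f(z)=\varpi z^3+z^2$. The canonical metric on $\Ocal(1)$ is given by $G=\lim3^{-j}\log^+|f^j|\ge0$. The filled Julia set $\Kcal=\{z\in\KK:G(z)=0\}$ contains the closed unit disc. For $|z|>e$ we have $G=\log|z|-1/2$, so $\Kcal\subset\{|z|\le e\}$. Take
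\[
F=\log^+|z|-\log^+|\varpi z|=\min(\log^+|z|,1).
\]
Let $\zeta_1,\zeta_e$ be the Berkovich points of the discs of radii $1,e$ about $0$. Integration by parts gives
\[
\int Fd\mu=F(\zeta_e)+G(\zeta_1)-G(\zeta_e)=1/2.
\]
Let $T_n$ be the infimum of $\log\sup_\Kcal|Q|$ over monic polynomials $Q$ of degree $n$. Clearly $T_n\le n$.

We first bound $T_n$ from below for some $n$. If $1\le|w|\le e$, the equation $f(z)=w$ has two roots with $|z|=|w|^{1/2}$, at which $|f'(z)|=|z|\ge1$. It has one root with $|z|=e$, at which $|f'(z)|=e$. So $f^{-j}(1)$ consists of $M=3^j$ distinct points $w_i\in\Kcal$, and the chain rule gives $\sum_i\log|(f^j)'(w_i)|\ge jM/3$. The leading coefficient of $f^j$ is $\varpi^{(M-1)/2}$. A Vandermonde determinant can be computed with any monic polynomials of degrees $0,\dots,M-1$, so
\[
\sum_{n<M}T_n\ge\sum_{i<l}\log|w_i-w_l|\ge\frac{M(M-1)}4+\frac{jM}6.
\]
Hence some $n<3^j$ satisfies $T_n\ge n/2+j/6$. Since $T_n\le n$, these $n$ tend to infinity with $j$.

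For such an $n$ and any $0<\delta\le1$, choose $Z=\{z_0,\dots,z_n\}\subset\KK$ with $I_{n\phi}(Z)\le V(n\phi)+\delta$. Let $\ell_i$ be the Lagrange polynomials, with $\ell_i(z_i)=1$. By \eqref{Lagrange}, $|\ell_i|\le e^\delta$ on $\Kcal$. As $\sum\ell_i=1$, one of them, say $\ell_0$, has Gauss norm at least $1$. Therefore
\[
\prod_{i\ge1}\frac{|z-z_i|}{\max(1,|z_i|)}\le|\ell_0(z)|\le e^\delta\qquad(z\in\Kcal).
\]
Put $z_i'=z_i$ if $|z_i|\le e$, and $z_i'=0$ otherwise. On $\Kcal$ the $i$th factor above is at least $|z-z_i'|e^{-F(z_i)}$. Taking $Q=\prod_{i\ge1}(z-z_i')$ gives $T_n\le\delta+\sum_ZF$. Thus
\[
\frac1{n+1}\sum_ZF-\frac12\ge\frac{j/6-3/2}{n+1}.
\]
Since $j>\log_3n$, this settles the case $d=1$.

For $d>1$, take the product of $f$ with the cubing map on $\PP^{d-1}$, polarized by $\Ocal(1,1)$. Pull back $F$, and replace $Z$ by $Z\times Z'$, where $Z'$ is a Fekete configuration of level $n$ on $\PP^{d-1}$. The error is unchanged. The products of Lagrange sections satisfy the first inequality of \eqref{Lagrange}, so Hadamard's inequality gives $D(Z\times Z')\le\delta/n$. \qed

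\section{The Global Equidistribution Theorem}\label{GlobalSec}

\subsection{The Baker--Looper bound}

Keep the notation of Theorem~\ref{Global}. At each place $w$, archimedean or not, define $I_w$ and $V_w=\inf I_w$ from the canonical metric $n\phi_w$, using one $K$-basis of $H^0(X,nL)$ for all $w$. We claim that for a suitable basis
\begin{equation}\label{Looper}
V_w\ge-C_wN_n\log2n,
\end{equation}
where the $C_w\ge0$ are independent of $n$ and almost all zero.

Choose $n_0$ such that $H^l(X,nL)=0$ for $l\ge1$ and $n\ge n_0$. Let $s$ be a $K$-basis of $H^0(X,L)$, and put $s^{(j)}=(f^j)^*s$. The Koszul complex of $s^{(j)}$ shows that
\[
H^0(X,nL)=\sum_is_i^{(j)}H^0(X,(n-q^j)L)\qquad\text{if }n-n_0\ge(d+1)q^j.
\]
Taking $j$ maximal reduces $n-n_0$ by at least a fixed proportion. Iterating, we find a basis of $H^0(X,nL)$ consisting of products of $O(\log2n)$ factors, each of which is either some $s_i^{(j)}$ or a member of a fixed finite set. At every place $s_i^{(j)}$ has the same canonical sup norm as $s_i$. A fixed section has norm at most $1$ at almost all places. Expanding the determinant now gives \eqref{Looper}. At an archimedean place the expansion costs an extra $\log N_n!=O(N_n\log2n)$.

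\subsection{The proof of Theorem \ref{Global}}

By hypothesis $Z$ contains a configuration $Z_0$ of level $n$. Let $K'/K$ be a finite normal extension with $Z\subset X(K')$, and fix an embedding of $K'$ over each place of $K$, using the given one at $v$. Write $\langle\cdot\rangle$ for the average over $\sigma\in\Aut(K'/K)$. In both cases of the theorem, the uniform measures on the sets $\sigma Z_0$ average to the uniform measure on $Z$.

For $x\in K'^\times$, a power of $\prod_\sigma\sigma x$ lies in $K^\times$, so $\sum_wc_w\langle\log|\sigma x|_w\rangle=0$. If $e_P$ is a nonzero $K'$-vector in the fiber of $L$ at $P$, then $\hhat(P)=-\sum_wc_w\langle\log|\sigma e_P|_{\phi_w}\rangle$. Since $\det Z_0=x\bigotimes_{P\in Z_0}e_P^{\otimes n}$ for some $x\in K'^\times$, we obtain
\[
\sum_wc_w\langle I_w(\sigma Z_0)\rangle=nN_n\hhat(Z).
\]
Use $I_w\ge V_w$ for $w\ne v$, and apply \eqref{Looper} at every place. This yields
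\[
\langle D_v(\sigma Z_0)\rangle\le\hhat(Z)+\Big(\sum_wc_wC_w\Big)\frac{\log2n}n.
\]
Finally, apply Theorem~\ref{Main}(b) to each $\sigma Z_0$ and average. The square root is concave and subadditive, so the theorem follows. \qed

\end{document}
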